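\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\nm}{\operatorname{N}}
\newcommand{\NF}{\operatorname{NF}}
\newcommand{\tor}{\operatorname{tor}}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}

\title{\large\textbf{A SHORT PROOF OF AN UPPER BOUND FOR THE NUMBER OF\\ $3$-DIMENSIONAL ALGEBRAIC TORI OVER $\Q$}}
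\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\vspace{-15mm}

\begin{abstract}
We give a short proof that there are $O(X(\log X)^4)$ algebraic tori over $\Q$ of dimension $3$ and Artin conductor at most $X$. The bound is unconditional. It implies both parts of a theorem of Lee, one of which was proved under the Cohen-Lenstra heuristics for $p=3$. The proof treats two families of Galois representations in place of the $72$ conjugacy classes of finite nontrivial subgroups of $\GL_3(\Z)$.
\end{abstract}

\section{Introduction} \label{Sec1}

In this paper, number fields and tori are counted up to isomorphism. For a number field $K$, we write $G_K$ for its absolute Galois group, $D_K$ for its absolute discriminant and $h_2(K)$ for the number of $2$-torsion elements in its class group. The number of fields of a fixed degree $n \geq 2$ with $D_K \leq X$ is expected to grow linearly in $X$. Beyond the quadratic case, this is known for $n=3$ by Davenport-Heilbronn \cite{DH71} and for $n=4,5$ by Bhargava \cite{Bha05, Bha10}.

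Lee \cite{Lee21} considered the same question for tori. An $n$-dimensional torus $T$ over $\Q$ is determined by the Galois action on its character group, which is a representation
$$
\rho_T : G_{\Q} \rightarrow \Aut(X^*(T)) \cong \GL_n(\Z)
$$
with finite image. Write $C(T)$ for the Artin conductor of $\rho_T$, and let $N_n^{\tor}(X)$ count the $n$-dimensional tori with $C(T) \leq X$.

\begin{conjecture} \label{conj1a}
(\cite[Conjecture 3.1]{Lee21}) For each $n \geq 1$, we have $N_n^{\tor}(X) \sim c_n X(\log X)^{n-1}$ with $c_n>0$.
\end{conjecture}

In dimension $3$, the following upper bounds are known.

\begin{proposition} \label{prop1b}
(\cite[Theorem 1.6]{Lee23})
\begin{enumerate}
\item $N_3^{\tor}(X) \ll_{\varepsilon} X^{1+\frac{\log 2+\varepsilon}{\log\log X}}$ for every $\varepsilon>0$.
\item If all moments of the $3$-torsion in class groups of quadratic fields obey the Cohen-Lenstra heuristics, then $N_3^{\tor}(X) \ll X(\log X)^4 \log\log X$.
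\end{enumerate}
\end{proposition}

The proof in \cite{Lee23}, the only one that we know of, runs through the $72$ possible nontrivial images of $\rho_T$. It expresses each conductor by discriminants of subfields of the splitting field, and then solves the resulting field counting problems separately. The later paper \cite{Lee26} avoids this classification and applies in every dimension $n \geq 2$, but gives the much larger bound $X^{\exp(O((\log n)^2))}$.

Our aim is a simpler proof of Proposition \ref{prop1b}. We obtain both of its parts from a single unconditional estimate.

\begin{theorem} \label{thm1c}
(Theorem \ref{thm4f}) We have $N_3^{\tor}(X) \ll X(\log X)^4$.
\end{theorem}

For an upper bound, only the real representation underlying $\rho_T$ matters. In Section \ref{Sec3} we observe that its image preserves a cube or a hexagonal prism. In the first case the representation is induced from quadratic characters, and we count these characters directly in Section \ref{Sub41}. In the second case, Section \ref{Sub42} reduces the problem to a divisor sum over discriminants of cubic fields. We bound that sum in Section \ref{Sub43} by counting integer points in boxes.

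Apart from classical facts, the only input is that $\sum_{D_E \leq X} h_2(E) \ll X$, where $E$ runs over cubic fields. This theorem of Bhargava is also used in \cite{Lee23}. An input of this kind is to be expected: the norm one torus of a quartic field $K$ has dimension $3$ and conductor $D_K$, so Proposition \ref{prop1b} already bounds the number of quartic fields by $X^{1+o(1)}$.

Several of the ingredients have appeared before. Tori are replaced by representations in \cite[Section 2]{Lee26}, and the local computation in Section \ref{Sub42} is a version of the one for sextic fields in \cite[Section 4]{Lee21}. Counting quadratic extensions of a varying base field by means of $h_2$ is a standard method (cf. \cite{CDO02, Klu12}). The divisor sum of Section \ref{Sub43} is known to be $O(X\log X)$. Koymans, Lemke Oliver, Sofos and Thorne \cite[Section 2]{KLST25} deduce this from the bound of Chan, Koymans, Pagano and Sofos \cite{CKPS24} for $6$-torsion in class groups, which rests on a sieve and a level of distribution for cubic fields. We do not use these results. We can afford to lose a factor $(\log X)^2$, and with this loss an elementary argument is enough.

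\section{Preliminaries} \label{Sec2}

From now on $X \geq 3$ and all implied constants are absolute. Let $\NF_3(X)$ be the set of cubic fields $E$, cyclic or not, with $D_E \leq X$. A \emph{quadratic character} of a number field $K$ is a continuous homomorphism $G_K \rightarrow \{\pm 1\}$, possibly trivial. We write $\omega(n)$ for the number of prime divisors of $n$, $\tau(n)$ for the number of its positive divisors and $\tau_3(n)$ for the number of its ordered factorizations into three positive integers.

\subsection{Known results on quadratic and cubic fields} \label{Sub21}

\begin{proposition} \label{prop2a}
\begin{enumerate}
\item (Genus theory) $h_2(K) \leq 2^{\omega(D_K)}$ for every quadratic field $K$.
\item (\cite[Theorem 5]{Bha05}, \cite{DH71}) $\displaystyle \sum_{E \in \NF_3(X)} h_2(E) \ll \# \NF_3(X) \ll X$.
\end{enumerate}
\end{proposition}

The binary cubic form $ax^3+bx^2y+cxy^2+dy^3$ has discriminant
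$$
\Delta(a,b,c,d) := b^2c^2-4ac^3-4b^3d-27a^2d^2+18abcd.
$$
For an element $\xi$ of a cubic field $E$, let $\xi_1,\xi_2,\xi_3$ be its images under the embeddings of $E$ into $\mathbb{C}$. The \emph{index form} attached to a $\Z$-basis $1,\alpha,\beta$ of $\OO_E$ is, up to sign,
\begin{equation} \label{eq2a}
F(x,y) := \frac{1}{\sqrt{\operatorname{disc} E}} \prod_{i<j} \bigl( (\alpha_i-\alpha_j)x+(\beta_i-\beta_j)y \bigr).
\end{equation}

\begin{proposition} \label{prop2b}
(\cite{DF64}, cf. \cite[Section 2]{BST13}) The form $F$ has integer coefficients, is irreducible over $\Q$ and has discriminant $\operatorname{disc} E$. Moreover $E \cong \Q[x]/(F(x,1))$, so $F$ determines $E$.
\end{proposition}

\subsection{Artin conductors} \label{Sub22}

Write $C(\rho)$ for the Artin conductor of a representation $\rho$ of $G_{\Q}$ with finite image. For a quadratic character $\chi$ of $K$, let $\ff(\chi) \subseteq \OO_K$ be the finite part of its conductor and $\Ind_K \chi$ be the induced representation of $G_{\Q}$.

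\begin{proposition} \label{prop2c}
(\cite[Section VII.11]{Neu99})
\begin{enumerate}
\item $C(\rho \oplus \rho') = C(\rho)C(\rho')$.
\item $C(\Ind_K \chi) = D_K \nm(\ff(\chi))$, where $\nm$ is the absolute norm.
\item If $\rho$ is at most tamely ramified at $p$ and $g$ generates the image of an inertia group at $p$, then the exponent of $p$ in $C(\rho)$ is $v_p(C(\rho)) = \rank(g-I)$.
\end{enumerate}
\end{proposition}

For a cubic field $E$, define the $2$-dimensional representation $\sigma_E$ by $\Ind_E 1 = 1 \oplus \sigma_E$. Then $C(\sigma_E)=D_E$.

\begin{lemma} \label{lem2d}
A number field $K$ of degree at most $3$ has $O(h_2(K))$ quadratic characters of any given conductor.
\end{lemma}

\begin{proof}
There are at most $6$ places $v \mid 2\infty$ of $K$. At each of them a quadratic character has $|K_v^{\times}/K_v^{\times 2}| = O(1)$ possible restrictions. Suppose that $\chi$ and $\chi'$ have the same conductor and the same restrictions at these places. The inertia group at an odd prime has only one character of order $2$, so $\chi$ and $\chi'$ agree on it as well. Hence $\chi\chi'$ is unramified at every place, and by class field theory there are $h_2(K)$ such characters.
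\end{proof}

\subsection{Divisor functions} \label{Sub23}

We will use the elementary bounds
\begin{equation} \label{eq2b}
\sum_{n \leq X} \frac{\tau(n)}{n} \ll (\log X)^2 \quad \text{and} \quad \sum_{n \leq Z} \tau_3(n) \ll Z (\log X)^2 \quad (1 \leq Z \leq X).
\end{equation}
The idea of bounding $\tau(n)$ by the small divisors of $n$ goes back to van der Corput and Landreau \cite{Lan89}. The next lemma is a weak form of an inequality of Iwaniec and Munshi \cite{IM10} (cf. \cite[Section 5]{Lay18}), and we include a proof.

\begin{lemma} \label{lem2e}
For every squarefree $n \geq 1$, we have $\displaystyle \tau(n) \ll \sum_{q \mid n, \; q \leq n^{1/4}} \tau(q)$.
\end{lemma}

\begin{proof}
Let $m := \lfloor \omega(n)/4 \rfloor$, so that $\tau(n) \leq 8 \cdot 16^m$. If $m=0$, the term $q=1$ suffices. Otherwise fix a set of $4m$ prime divisors of $n$, order it at random and cut it into four blocks of size $m$. Each block is a uniformly random $m$-element subset, and at least one of the four blocks has product at most $n^{1/4}$. So at least a quarter of the $m$-element subsets have product at most $n^{1/4}$, and the sum is at least $\frac14 \binom{4m}{m} 2^m$. By Stirling's formula, $\binom{4m}{m} \gg m^{-1/2} (256/27)^m \gg 8^m$.
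\end{proof}

\section{Two types of $3$-dimensional tori over $\Q$} \label{Sec3}

For a $3$-dimensional torus $T$ over $\Q$, let $\rho_{T,\R}$ be the representation of $G_{\Q}$ on $X^*(T) \otimes \R$.

\begin{lemma} \label{lem3a}
Each isomorphism class of real representations of $G_{\Q}$ arises as $\rho_{T,\R}$ for $O(1)$ tori $T$ of dimension $3$.
\end{lemma}

\begin{proof}
The kernel of $\rho_{T,\R}$ determines the splitting field $L$ of $T$. By a theorem of Jordan, the finite subgroups of $\GL_3(\Z)$ form finitely many conjugacy classes, say with representatives $H_1, \ldots, H_k$. In a suitable basis of $X^*(T)$, the torus is given by an isomorphism $\Gal(L/\Q) \rightarrow H_i$ for some $i$. There are at most $\sum_i |\Aut(H_i)|$ of these.
\end{proof}

We call a $3$-dimensional real representation $\rho$ of $G_{\Q}$
\begin{itemize}
\item \emph{monomial} if $\rho \cong \bigoplus_{i=1}^r \Ind_{K_i} \chi_i$, where $\sum_i [K_i:\Q]=3$ and $\chi_i$ is a quadratic character of $K_i$;
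\item \emph{hexagonal} if $\rho \cong \psi \oplus (\chi \otimes \sigma_E)$, where $E$ is a cubic field and $\psi$, $\chi$ are quadratic characters of $\Q$.
\end{itemize}

\begin{proposition} \label{prop3b}
For every $3$-dimensional torus $T$ over $\Q$, the representation $\rho = \rho_{T,\R}$ is monomial or hexagonal.
\end{proposition}

\begin{proof}
We first recall a classical argument from crystallography. Let $G$ be the image of $\rho$ and choose a $G$-invariant inner product. Then $G^+ := \{ \det(g) g : g \in G \}$ is a finite subgroup of $\SO(3)$. It is therefore cyclic of order $m$, dihedral of order $2m$, tetrahedral, octahedral or icosahedral. A rotation in $G^+$ with angle $\theta$ has trace $1+2\cos\theta \in \Z$, so its order is $1$, $2$, $3$, $4$ or $6$. This excludes the icosahedral group and forces $m \in \{1,2,3,4,6\}$. If $m \in \{3,6\}$, then $G^+$ preserves a regular hexagonal prism centered at the origin. In all other cases it preserves a cube centered at the origin. Both solids are stable under $-I$, so $G$ preserves the same solid.

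\begin{itemize}
\item Suppose that $G$ preserves a cube. Then $G_{\Q}$ permutes the three axes through the centers of the faces. Choose one axis in each orbit. Its stabilizer is $G_{K_i}$ for a number field $K_i$, and acts on the axis by a quadratic character $\chi_i$. Thus $\rho \cong \bigoplus_i \Ind_{K_i}\chi_i$.

\item Suppose that $G$ preserves a hexagonal prism. Then $G_{\Q}$ acts on its axis by a quadratic character $\psi$, and on the orthogonal plane by symmetries of a regular hexagon. These symmetries form the group $\{\pm I\} \times S_3$, where $S_3$ is the symmetry group of the triangle on three alternate vertices. Hence $\rho \cong \psi \oplus (\chi \otimes \sigma)$, where $\chi$ is a quadratic character and $1 \oplus \sigma$ is the permutation representation given by a homomorphism $G_{\Q} \rightarrow S_3$. If the image in $S_3$ is transitive, then $\sigma \cong \sigma_E$ for a cubic field $E$. If not, that image has order at most $2$, so $\rho$ is a sum of three quadratic characters and is monomial. \qedhere
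\end{itemize}
\end{proof}

\section{Counting the tori of each type} \label{Sec4}

Let $N_{\mathrm{mon}}(X)$ (resp. $N_{\mathrm{hex}}(X)$) count the isomorphism classes of monomial (resp. hexagonal) representations $\rho$ with $C(\rho) \leq X$. Lemma \ref{lem3a} and Proposition \ref{prop3b} give
\begin{equation} \label{eq4a}
N_3^{\tor}(X) \ll N_{\mathrm{mon}}(X) + N_{\mathrm{hex}}(X).
\end{equation}

\subsection{Monomial case} \label{Sub41}

\begin{proposition} \label{prop4a}
$N_{\mathrm{mon}}(X) \ll X(\log X)^4$.
\end{proposition}

\begin{proof}
To $\rho = \bigoplus_i \Ind_{K_i}\chi_i$ we attach the cubic algebra $A := \prod_i K_i$ and the ideal $\ff := (\ff(\chi_i))_i$ of $\OO_A := \prod_i \OO_{K_i}$. Put $D_A := \prod_i D_{K_i}$ and $h_2(A) := \prod_i h_2(K_i)$. Then $C(\rho) = D_A \nm(\ff)$ by Proposition \ref{prop2c}.

The ring $\OO_A$ has at most three primes above each rational prime, so it has at most $\tau_3(n)$ ideals of norm $n$. By Lemma \ref{lem2d}, each ideal comes from $O(h_2(A))$ tuples $(\chi_i)_i$. Hence (\ref{eq2b}) gives
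$$
N_{\mathrm{mon}}(X) \ll \sum_{D_A \leq X} h_2(A) \sum_{n \leq X/D_A} \tau_3(n) \ll X (\log X)^2 \sum_{D_A \leq X} \frac{h_2(A)}{D_A}.
$$
We bound the last sum by Proposition \ref{prop2a}. The algebra $\Q^3$ contributes $1$. The algebras $\Q \times K$ with $K$ quadratic contribute at most $2\sum_{n \leq X} \tau(n)/n \ll (\log X)^2$. The cubic fields contribute $O(\log X)$ by partial summation.
\end{proof}

\subsection{Hexagonal case} \label{Sub42}

\begin{proposition} \label{prop4b}
For $\kappa := 2^3 3^5$, we have $\displaystyle N_{\mathrm{hex}}(X) \ll X \sum_{E \in \NF_3(\kappa X)} \frac{2^{\omega(D_E)}}{D_E}$.
\end{proposition}

\begin{proof}
Suppose that $\rho = \psi \oplus (\chi \otimes \sigma_E)$ has conductor at most $X$. Let $n$ be the product of the primes $p \nmid 6D_E$ at which $\chi$ ramifies. The image of $\chi \oplus \sigma_E$ has order dividing $12$, so Proposition \ref{prop2c}(3) applies at every $p \geq 5$.
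\begin{itemize}
\item If $p \mid n$, then inertia acts on $\chi \otimes \sigma_E$ through $\{\pm I\}$ and nontrivially, so $v_p(C(\chi \otimes \sigma_E)) = 2$.
\item If $p \geq 5$ divides $D_E$, then a generator of tame inertia acts on $\sigma_E$ by a matrix $g$ which is a reflection or a rotation of order $3$. It acts on $\chi \otimes \sigma_E$ by $\pm g$. For both kinds of $g$ we have $\rank(-g-I) = \rank(g-I)$, so $v_p(C(\chi \otimes \sigma_E)) = v_p(D_E)$.
\end{itemize}
Every cubic field satisfies $v_2(D_E) \leq 3$ and $v_3(D_E) \leq 5$. It follows that
$$
C(\psi) D_E n^2 \leq \kappa C(\rho) \leq \kappa X.
$$
Now fix $E$ and $n$. The character $\chi$ corresponds to $\Q(\sqrt{\pm nu})$ for a squarefree divisor $u$ of $6D_E$, which leaves at most $8 \cdot 2^{\omega(D_E)}$ choices. There are at most $2\kappa X/(D_E n^2)$ choices of $\psi$. Summing over $n$ and $E$ gives the result.
\end{proof}

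\subsection{A divisor sum over cubic fields} \label{Sub43}

Put $Y := 72X^{1/4}$. We first place the cubic fields in $O(\log X)$ boxes of volume $O(X)$. This is a crude form of the reduction theory used by Davenport \cite{Dav51}.

\begin{lemma} \label{lem4c}
Every $E \in \NF_3(X)$ has an index form $ax^3+bx^2y+cxy^2+dy^3$ such that
\begin{equation} \label{eq4b}
1 \leq |a| \leq Yt^{-3}, \quad |b| \leq Yt^{-1}, \quad |c| \leq Yt, \quad |d| \leq Yt^3
\end{equation}
for some $t \in \{1,2,4,8,\ldots\}$.
\end{lemma}

\begin{proof}
For the Euclidean norm $(\sum_i |\xi_i|^2)^{1/2}$, the lattice $\OO_E$ has covolume $\sqrt{D_E}$ and the vector $1$ has length $\sqrt3$. The quantity
$$
\| \xi \| := \Bigl( \sum_{i<j} |\xi_i-\xi_j|^2 \Bigr)^{1/2}
$$
is $\sqrt3$ times the length of the component of $\xi$ orthogonal to $1$. So it makes $\OO_E/\Z$ a plane lattice of covolume $\sqrt{3D_E}$. A reduced basis of this lattice lifts to a basis $1,\alpha,\beta$ of $\OO_E$ with $\|\alpha\| \leq \|\beta\|$ and $\|\alpha\| \|\beta\| \leq \frac{2}{\sqrt3}\sqrt{3D_E}$.

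Write $\|\alpha\| = r/s$ and $\|\beta\| = rs$, where $s \geq 1$ and $r^2 \leq 2\sqrt{D_E}$. By (\ref{eq2a}), the coefficient of $x^{3-k}y^k$ in the index form has absolute value at most
$$
3D_E^{-1/2} \|\alpha\|^{3-k} \|\beta\|^k = 3D_E^{-1/2} r^3 s^{2k-3} \leq 9X^{1/4} s^{2k-3}.
$$
This is at most $Yt^{2k-3}$ when $t$ is the power of $2$ with $t \leq s < 2t$. Finally $a \neq 0$, since the form is irreducible.
\end{proof}

In each box, both $c$ and $d$ range over intervals longer than $X^{1/4}$. This lets us count solutions of congruences to moduli up to $X^{1/4}$, which is the range needed for Lemma \ref{lem2e}.

\begin{lemma} \label{lem4d}
Let $a,b \in \Z$ and let $q \geq 1$ be squarefree with $\gcd(a,b,q)=1$. Then $q \mid \Delta(a,b,c,d)$ for at most $q$ pairs $(c,d) \in (\Z/q\Z)^2$.
\end{lemma}

\begin{proof}
By the Chinese remainder theorem, we may take $q$ to be a prime $p$. The form with coefficients $a,b,c,d$ is nonzero modulo $p$. If $p$ divides its discriminant, it has a multiple root in $\mathbb{P}^1(\overline{\F}_p)$. A cubic has at most one multiple root, so this root is defined over $\F_p$. It is not $(1:0)$, as $p$ does not divide both $a$ and $b$. Hence it is $(z:1)$ for one of the $p$ elements $z \in \F_p$. Then $c = -3az^2-2bz$ and $d = -az^3-bz^2-cz$ in $\F_p$, so $z$ determines $(c,d)$.
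\end{proof}

\begin{proposition} \label{prop4e}
$\displaystyle \sum_{E \in \NF_3(X)} 2^{\omega(D_E)} \ll X(\log X)^3$.
\end{proposition}

\begin{proof}
Let $S(t)$ be the sum of $2^{\omega(\Delta)}$ over the integer points $(a,b,c,d)$ of the box (\ref{eq4b}) whose discriminant $\Delta$ satisfies $0<|\Delta| \leq X$. By Proposition \ref{prop2b} and Lemma \ref{lem4c}, the sum in the statement is at most $\sum_t S(t)$. The box is empty unless $t^3 \leq Y$, so only $O(\log X)$ values of $t$ occur. It remains to prove that $S(t) \ll X(\log X)^2$.

Fix $a$ and $b$, and put $g := \gcd(a,b)$. Applying Lemma \ref{lem2e} to the product of the primes which divide $\Delta$ but not $g$, we get
$$
2^{\omega(\Delta)} \ll \tau(g) \sum_{q \mid \Delta} \tau(q),
$$
where $q$ is restricted to squarefree integers $q \leq X^{1/4}$ coprime to $g$. Such a $q$ satisfies $q \leq Yt$. By Lemma \ref{lem4d}, the number of $(c,d)$ in the ranges (\ref{eq4b}) with $q \mid \Delta$ is therefore at most
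$$
q \cdot \frac{3Yt}{q} \cdot \frac{3Yt^3}{q} = \frac{9Y^2t^4}{q}.
$$
Summing over $q$ with (\ref{eq2b}), we see that the pair $(a,b)$ contributes $O(\tau(g) Y^2t^4 (\log X)^2)$ to $S(t)$.

Since $a \neq 0$, every common divisor $e$ of $a$ and $b$ satisfies $e \leq Yt^{-3} \leq Yt^{-1}$. Hence
$$
\sum_{a,b} \tau(\gcd(a,b)) \leq \sum_{e \leq Yt^{-3}} \frac{2Yt^{-3}}{e} \cdot \frac{3Yt^{-1}}{e} \ll Y^2t^{-4}.
$$
We conclude that $S(t) \ll Y^4 (\log X)^2 \ll X(\log X)^2$.
\end{proof}

We can now prove the main theorem.

\begin{theorem} \label{thm4f}
We have
$$
N_3^{\tor}(X) \ll X(\log X)^4.
$$
In particular, both bounds of Proposition \ref{prop1b} hold unconditionally.
\end{theorem}

\begin{proof}
Proposition \ref{prop4e} and partial summation give
$$
\sum_{E \in \NF_3(\kappa X)} \frac{2^{\omega(D_E)}}{D_E} \ll (\log X)^4,
$$
so $N_{\mathrm{hex}}(X) \ll X(\log X)^4$ by Proposition \ref{prop4b}. Together with Proposition \ref{prop4a} and the inequality (\ref{eq4a}), this proves the estimate. It contains the second bound of Proposition \ref{prop1b}. It also gives the first, because $(\log X)^4 \leq X^{\frac{\log 2}{\log\log X}}$ for large $X$.
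\end{proof}

\begin{thebibliography}{KLST25}
\small

\bibitem[Bha05]{Bha05} M. Bhargava, The density of discriminants of quartic rings and fields, Ann. of Math. (2) 162 (2005), 1031--1063.

\bibitem[Bha10]{Bha10} M. Bhargava, The density of discriminants of quintic rings and fields, Ann. of Math. (2) 172 (2010), 1559--1591.

\bibitem[BST13]{BST13} M. Bhargava, A. Shankar and J. Tsimerman, On the Davenport-Heilbronn theorems and second order terms, Invent. Math. 193 (2013), 439--499.

\bibitem[CKPS24]{CKPS24} S. Chan, P. Koymans, C. Pagano and E. Sofos, $6$-torsion and integral points on quartic threefolds, arXiv:2403.13359.

\bibitem[CDO02]{CDO02} H. Cohen, F. Diaz y Diaz and M. Olivier, Enumerating quartic dihedral extensions of $\Q$, Compositio Math. 133 (2002), 65--93.

\bibitem[Dav51]{Dav51} H. Davenport, On the class-number of binary cubic forms I, II, J. London Math. Soc. 26 (1951), 183--198.

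\bibitem[DH71]{DH71} H. Davenport and H. Heilbronn, On the density of discriminants of cubic fields II, Proc. Roy. Soc. London Ser. A 322 (1971), 405--420.

\bibitem[DF64]{DF64} B. N. Delone and D. K. Faddeev, The theory of irrationalities of the third degree, Transl. Math. Monogr. 10, Amer. Math. Soc., 1964.

\bibitem[IM10]{IM10} H. Iwaniec and R. Munshi, Cubic polynomials and quadratic forms, J. Lond. Math. Soc. (2) 81 (2010), 45--64.

\bibitem[Kl\"u12]{Klu12} J. Kl\"uners, The distribution of number fields with wreath products as Galois groups, Int. J. Number Theory 8 (2012), 845--858.

\bibitem[KLST25]{KLST25} P. Koymans, R. J. Lemke Oliver, E. Sofos and F. Thorne, Asymptotics for $6$-torsion and $D_6$-extensions, arXiv:2512.21920.

\bibitem[Lan89]{Lan89} B. Landreau, A new proof of a theorem of van der Corput, Bull. London Math. Soc. 21 (1989), 366--368.

\bibitem[Lay18]{Lay18} J. P. S. Lay, Improving an inequality for the divisor function, arXiv:1711.05924.

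\bibitem[Lee21]{Lee21} J. Lee, Counting algebraic tori over $\Q$ by Artin conductor, arXiv:2104.02855.

\bibitem[Lee23]{Lee23} J. Lee, Counting $3$-dimensional algebraic tori over $\Q$, arXiv:2108.09001.

\bibitem[Lee26]{Lee26} J. Lee, An upper bound for counting algebraic tori over $\Q$ by Artin conductor, arXiv:2608.03651.

\bibitem[Neu99]{Neu99} J. Neukirch, Algebraic number theory, Grundlehren Math. Wiss. 322, Springer, 1999.

\end{thebibliography}

\end{document}
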